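\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jac}{Jac}

\title{A sharp Brunn--Minkowski inequality on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We prove a Brunn--Minkowski inequality for compact subsets of the sphere $\Sp$, in every dimension $n\geq 2$, whose extremal pairs of positive volume are exactly the pairs of concentric caps. The Minkowski combination is formed with spherical homotheties, which move points along the great circles through their center and multiply volume by a constant factor $\lambda^n>1$. More generally, we characterize the radial stretchings for which concentric caps are extremal, and show that the homotheties are the smallest of them. The proof combines optimal partial transport with the isoperimetric inequality. We apply our results to obtain a spherical analogue of Minkowski's first inequality, a rearrangement inequality of Pr\'ekopa--Leindler type, and a sharp estimate for shadows. Lastly, we prove the same characterization in hyperbolic space.
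\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric, the isodiametric and the Brunn--Minkowski inequalities are three classical consequences of Steiner symmetrization in $\R^n$; see \cite{Gardner,Gruber}. The first two hold on the sphere $\Sp$ in sharp form, with caps in the role of balls. For the third one, the classical spherical theory \cite{Schmidt} covers the neighborhoods of a set, which correspond to the case that one summand is a ball. With two arbitrary summands there are two difficulties. The sphere has no obvious Minkowski addition, and Besau and Schuster \cite{BS} showed that the convex hull is essentially the only projection covariant operation on spherical convex bodies. Furthermore, the Euclidean symmetrization proof rests on an inclusion which implies that symmetrization preserves convexity. Basit, Hoehner, L\'angi and Ledford \cite{BHLL} studied a volume-preserving Steiner symmetrization on $\Sp$, and found that it does not preserve convexity if $n>2$, even for centrally symmetric bodies.

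Several non-Euclidean Brunn--Minkowski inequalities have been obtained by other methods. The results of Cordero-Erausquin \cite{CE}, of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} and of Sturm \cite{Sturm} bound from below the volume of the set of intermediate points of the geodesics joining two sets. On $\Sp$ the resulting inequality is strict for concentric caps of different radii. Assouline and Klartag \cite{AK} proved an inequality in the hyperbolic plane in which concentric disks are extremal, replacing geodesics by horocycles; see also \cite{Assouline}. Li and Xu \cite{LX} developed a theory of addition for horospherically convex sets. Finally, spherical measure is a Cauchy measure in gnomonic coordinates, and an Ehrhard-type inequality in the Cauchy setting, modeled on half-spaces rather than balls, appears in \cite{HTW}. We are not aware of an earlier Brunn--Minkowski inequality for two arbitrary subsets of $\Sp$ whose extremal pairs are the concentric caps.

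In this paper we prove such an inequality. In $\R^n$, the set $(1-\lambda)A+\lambda B$ is the union of the images of $B$ under the homotheties of ratio $\lambda$ centered at the points of $A$. We use the same definition on $\Sp$, where a homothety of ratio $\lambda>1$ is the radial map that multiplies volume by $\lambda^n$. We show that among compact sets $A,B$ of given positive volumes, \emph{the volume of this union is minimal if and only if $A$ and $B$ are concentric caps}. In $\R^n$ the range $\lambda>1$ already gives the full Brunn--Minkowski inequality, since $A$ can be reflected and both sets can be rescaled. On the sphere, combinations with $0<\lambda<1$, and geodesic midpoints, pose a different problem, which we do not solve; see Problem~\ref{prob:midpoint}.

The proof does not symmetrize the sets. We remove from $A$ and $B$, in small portions, the parts that are farthest from each other. Optimal partial transport shows that each removal decreases the volume of the combination by an amount governed by a Euclidean determinant inequality, with weights that increase with the distance of the removed parts. The isoperimetric inequality bounds this distance from below. If the ratio of the two portions is chosen according to a suitable differential equation, then none of these estimates loses anything for concentric caps.

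The paper is arranged in the following way. In Section~\ref{sec:BM} we prove the inequality. Subsection~\ref{subsec:prelim} contains the definitions, and in Subsection~\ref{subsec:main} we state our main results: Theorem~\ref{thm:homothety} for homotheties, and Theorem~\ref{thm:general}, which characterizes the radial stretchings for which caps are extremal. We carry out the removal step in Subsection~\ref{subsec:removal}, and complete the proofs in Subsections~\ref{subsec:proof} and \ref{subsec:homothety}.

Section~\ref{sec:appl} is devoted to applications: a spherical form of Minkowski's first inequality, a functional inequality, and an estimate for shadows. In the final section we transfer Theorem~\ref{thm:general} to hyperbolic space.

\section{The Brunn--Minkowski inequality on the sphere}\label{sec:BM}

\subsection{Preliminaries}\label{subsec:prelim}

Let $n\geq 2$, and let $\Sp$ be the unit sphere of $\R^{n+1}$. We write $d_s$ for spherical distance, $\vol_s$ for spherical volume, and $B_s(x,r)$ for the closed cap with center $x$ and radius $r$. The volume of this cap is
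\[
v(r)=\omega\int_0^r\sin^{n-1}t\,dt,
\]
where $\omega$ is the surface area of $\mathbb{S}^{n-1}$. The \emph{volume radius} of a compact set $X\subseteq\Sp$ is the number $\vr(X)\in[0,\pi]$ with $v(\vr(X))=\vol_s(X)$. The closed $\varepsilon$-neighborhood of $X$ is denoted by $X_\varepsilon$. The \emph{essential part} of $X$ is the support of the restriction of $\vol_s$ to $X$; it is a compact subset of $X$ with the same volume. For nonempty compact sets $A,B$ we put
\[
\Delta(A,B)=\max\{d_s(x,y): x\in A,\ y\in B\}.
\]

We use the isoperimetric inequality in the following form; see \cite{Schmidt,BZ}. Part (b) is the uniqueness of caps among sets of finite perimeter (see, e.g., \cite{BDF}), since the lower limit in it is at least the perimeter of $X$.

\begin{theorem}[L\'evy, Schmidt]\label{thm:isop}
Let $X\subset\Sp$ be nonempty and compact, and let $r=\vr(X)<\pi$.
\begin{enumerate}[(a)]
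\item If $0<\varepsilon\leq\pi-r$, then $\vr(X_\varepsilon)\geq r+\varepsilon$.
\item If $r>0$ and $\liminf_{\varepsilon\to0^+}\frac1\varepsilon\left(\vol_s(X_\varepsilon)-\vol_s(X)\right)\leq v'(r)$, then $X$ differs from a cap in a set of volume zero.
\end{enumerate}
\end{theorem}

The following consequence is the well-known isodiametric inequality for two sets (cf.\ \cite{Schmidt,GHS,Bezdek}).

\begin{lemma}\label{lem:isodiam}
Let $A,B\subset\Sp$ be nonempty compact sets with $\Delta(A,B)<\pi$. Then $\Delta(A,B)\geq\vr(A)+\vr(B)$. If equality holds and both sets have positive volume, then their essential parts are concentric caps.
\end{lemma}

\begin{proof}
Set $a=\vr(A)$, $b=\vr(B)$ and $\ell=\Delta(A,B)$. Clearly, $a\leq\ell$. If $0<\varepsilon<\pi-\ell$, then $A_\varepsilon$ is disjoint from $-B$, and thus $v(a+\varepsilon)\leq v(\pi)-v(b)=v(\pi-b)$. Letting $\varepsilon\to\pi-\ell$, we obtain $a+b\leq\ell$.

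Assume that $\ell=a+b$ and $a,b>0$. For small $\varepsilon$, the inequality applied to $A$ and $B_\varepsilon$ gives $\vr(B_\varepsilon)\leq b+\varepsilon$. By Theorem~\ref{thm:isop}(b), the essential part of $B$ is a cap $B_s(o,b)$. Since $\ell<\pi$, the points within distance $\ell$ of every point of this cap form $B_s(o,a)$. Hence $A\subseteq B_s(o,a)$, and these two sets have equal volume.
\end{proof}

If an operation assigns a point to a pair $x,y$ of distinct, nonantipodal points and commutes with isometries, then its value lies on the great circle through $x$ and $y$, in a position depending only on $d_s(x,y)$. We consider the operations whose value lies beyond $y$.

\begin{definition}\label{defn:stretch}
A \emph{stretching function} is a continuous function $\psi:[0,D)\to[0,\infty)$, where $D>0$, such that $\psi(0)=0$, $\psi$ has a continuous positive derivative on $(0,D)$, and
\[
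\tau(t):=t+\psi(t)<\pi\qquad\text{for all } t\in[0,D).
\]
If $0<d_s(x,y)=t<D$, then $x*y$ denotes the point reached by following the geodesic from $x$ through $y$ for a further distance $\psi(t)$. We set $x*x=x$. For nonempty compact sets $A,B$ with $\Delta(A,B)<D$, we define
\[
A*B=\{x*y: x\in A,\ y\in B\}.
\]
\end{definition}

Thus $d_s(x,x*y)=\tau(t)$ and $d_s(y,x*y)=\psi(t)$. The operation is continuous, so $A*B$ is compact, and it is of class $C^1$ where $x\neq y$. For $0<t<D$, let
\begin{equation}\label{eq:J}
J_1(t)=\psi'(t)\left(\frac{\sin\psi(t)}{\sin t}\right)^{n-1},\qquad
J_2(t)=\tau'(t)\left(\frac{\sin\tau(t)}{\sin t}\right)^{n-1}.
\end{equation}
Then $(v\circ\psi)'=J_1v'$ and $(v\circ\tau)'=J_2v'$. Using polar coordinates, we obtain
\begin{equation}\label{eq:singleton}
\begin{aligned}
\vol_s(A*\{y\})&=\int_AJ_1(d_s(x,y))\,dx,\\
\vol_s(\{x\}*B)&=\int_BJ_2(d_s(x,y))\,dy.
\end{aligned}
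\end{equation}

\begin{remark}\label{rem:caps}
If $a+b<D$, then $B_s(o,a)*B_s(o,b)=B_s(o,b+\psi(a+b))$. Indeed, the left-hand side is contained in the right-hand side by the triangle inequality. It is connected and invariant under the rotations about $o$. It contains $o$, and it contains a boundary point of the right-hand side, obtained from two boundary points on opposite sides of $o$.
\end{remark}

Our main example is the following.

\begin{definition}\label{defn:homothety}
Let $\lambda>1$, and define $D_\lambda$ and $\tau_\lambda:[0,D_\lambda)\to[0,\pi)$ by
\[
\lambda^nv(D_\lambda)=v(\pi),\qquad v(\tau_\lambda(t))=\lambda^nv(t).
\]
The \emph{homothety} $h_{x,\lambda}$ moves each point at distance $t<D_\lambda$ from $x$, along the geodesic issuing from $x$, to distance $\tau_\lambda(t)$. If $\Delta(A,B)<D_\lambda$, then we set
\[
[A,B]_\lambda=\bigcup_{x\in A}h_{x,\lambda}(B).
\]
\end{definition}

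The map $h_{x,\lambda}$ multiplies the volume of every measurable set in its domain by $\lambda^n$, and its domain is the largest open cap about $x$ on which this is possible. The horocyclic dilations of \cite{AK} have the same scaling property. On $\mathbb{S}^2$, the homothety multiplies the chordal distance from $x$ by $\lambda$. In $\R^n$, the same definition gives $[A,B]_\lambda=(1-\lambda)A+\lambda B$.

\subsection{The main results}\label{subsec:main}

\begin{theorem}\label{thm:homothety}
Let $\lambda>1$, and let $A,B\subset\Sp$ be nonempty compact sets with $\Delta(A,B)<D_\lambda$. Then
\begin{equation}\label{eq:BMhom}
\vr([A,B]_\lambda)\geq\tau_\lambda\big(\vr(A)+\vr(B)\big)-\vr(A).
\end{equation}
If $A$ and $B$ have positive volume, then equality holds if and only if they are concentric caps.
\end{theorem}

In $\R^n$ we have $\tau_\lambda(t)=\lambda t$, and \eqref{eq:BMhom} becomes the Brunn--Minkowski inequality for the sets $(1-\lambda)A$ and $\lambda B$. We deduce Theorem~\ref{thm:homothety} from the next result, according to which the inequality holds for all pairs as soon as it holds when one of the sets is a point.

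\begin{theorem}\label{thm:general}
For any stretching function $\psi:[0,D)\to[0,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item All nonempty compact sets $A,B\subset\Sp$ with $\Delta(A,B)<D$ satisfy
\begin{equation}\label{eq:BM}
\vr(A*B)\geq\vr(B)+\psi\big(\vr(A)+\vr(B)\big).
\end{equation}
\item Inequality \eqref{eq:BM} holds whenever, in addition, $A$ or $B$ is a singleton.
\item The functions $J_1$ and $J_2$ are nondecreasing.
\end{enumerate}
If these conditions hold and $J_1+J_2$ is strictly increasing, then sets $A,B$ of positive volume give equality in \eqref{eq:BM} if and only if they are concentric caps.
\end{theorem}

The right-hand sides of \eqref{eq:BMhom} and \eqref{eq:BM} are defined by Lemma~\ref{lem:isodiam}.

\begin{remark}\label{rem:optimal}
The homotheties are the smallest stretchings for which \eqref{eq:BM} holds. Indeed, assume (iii), and let $\tau(t)/t\to\lambda>1$ as $t\to0$. Then $J_2(t)\to\lambda^n$, so $J_2\geq\lambda^n$ everywhere. Thus $v\circ\tau\geq\lambda^nv$, that is, $\tau\geq\tau_\lambda$. In particular, \eqref{eq:BM} fails for the linear stretching $\tau(t)=\lambda t$, for which $J_2$ is strictly decreasing near $0$.
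\end{remark}

\subsection{Removing the farthest parts of two sets}\label{subsec:removal}

Throughout this subsection, $\psi$ is a stretching function. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:removal}
Assume that $J_1$ and $J_2$ are nondecreasing. Let $A,B$ be compact sets with $\Delta(A,B)<D$, and let $0<\alpha<\vol_s(A)$ and $0<\beta<\vol_s(B)$. Then there are compact sets $A'\subseteq A$ and $B'\subseteq B$ such that
\[
\vol_s(A\setminus A')\leq\alpha,\qquad\vol_s(B\setminus B')\leq\beta,
\]
and, with $\ell=\Delta(A',B')$,
\begin{equation}\label{eq:removal}
\vol_s(A*B)\geq\vol_s(A'*B')+\left((J_1(\ell)\alpha)^{1/n}+(J_2(\ell)\beta)^{1/n}\right)^n.
\end{equation}
\end{lemma}

The sets $A'$ and $B'$ come from an optimal partial transport problem, of the type studied in \cite{CM,Figalli}, except that we maximize the cost. The use of a Jacobian inequality follows \cite{McCann,CMS}, and the Lipschitz parametrization in Step 3 is Minty's device \cite{Minty}, applied to transport plans in \cite{MPW}. We need no regularity theory. We start with two elementary lemmas.

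\begin{lemma}\label{lem:cross}
Let $(x,y)\neq(x',y')$ be pairs with $x*y=x'*y'$, and assume that $t=d_s(x,y)\geq t'=d_s(x',y')$. Then
\[
d_s(x,y')>t\qquad\text{and}\qquad d_s(x,y')^2+d_s(x',y)^2>t^2+t'^2.
\]
\end{lemma}

\begin{proof}
Since the pairs are distinct, $t>0$. Let $w=x*y$ and $\delta=\psi(t)-\psi(t')\geq0$. By the triangle inequality,
\begin{align*}
d_s(x,y')&\geq d_s(x,w)-d_s(y',w)=t+\delta,\\
d_s(x',y)&\geq d_s(x',w)-d_s(y,w)=t'-\delta.
\end{align*}
Suppose that $d_s(x,y')=t$. Then $\delta=0$, so $t'=t$, and $y'$ lies on the segment from $x$ to $w$, which is unique as $\tau(t)<\pi$. Since $d_s(y',w)=\psi(t)$, we have $y'=y$. Both $x$ and $x'$ lie on the geodesic from $w$ through $y$ at distance $\tau(t)$, and hence $x'=x$, a contradiction.

Thus $d_s(x,y')=t+\eta$ for some $\eta>0$ with $\eta\geq\delta$. It follows that $d_s(x,y')^2>t^2+2t\eta$ and $d_s(x',y)^2\geq t'^2+2t'(d_s(x',y)-t')\geq t'^2-2t'\eta$. Adding these inequalities yields the assertion.
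\end{proof}

\begin{lemma}\label{lem:det}
Let $\langle\cdot,\cdot\rangle_*$ be an inner product on $\R^n$, and let $M,N$ be linear maps whose sum is the identity. Assume that
\begin{equation}\label{eq:cycle}
\sum_{i=1}^k\langle Mu_i,N(u_i-u_{i+1})\rangle_*\geq0
\end{equation}
for all $k$ and all $u_1,\ldots,u_k\in\R^n$, where $u_{k+1}=u_1$. Then
\[
|\det M|^{1/n}+|\det N|^{1/n}\leq1.
\]
\end{lemma}

\begin{proof}
Put $F(u,u')=\langle Mu,Nu'\rangle_*$. The case $k=2$, $u_2=0$ gives $F(u,u)\geq0$. For $k\geq3$, $\theta=\pm2\pi/k$ and $u_j=\cos(j\theta)u+\sin(j\theta)u'$, inequality \eqref{eq:cycle} reads
\[
(1-\cos\theta)\big(F(u,u)+F(u',u')\big)\geq\sin\theta\,\big(F(u,u')-F(u',u)\big).
\]
Dividing by $|\sin\theta|$ and letting $k\to\infty$, we see that $F$ is symmetric. As $F(u,u')=\langle Mu,u'\rangle_*-\langle Mu,Mu'\rangle_*$, the map $M$ is self-adjoint. Its eigenvalues $m_i$ satisfy $m_i(1-m_i)\geq0$, so they lie in $[0,1]$. The eigenvalues of $N$ are the numbers $1-m_i$, and the assertion follows from the inequality of arithmetic and geometric means.
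\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
\emph{Step 1: the transport problem.}
Let $\mu$ be the restriction of $\frac1\alpha\vol_s$ to $A$, and let $\nu$ be the restriction of $\frac1\beta\vol_s$ to $B$. Both have total mass greater than $1$. Consider the probability measures $\gamma$ on $A\times B$ whose marginals satisfy $\gamma_1\leq\mu$ and $\gamma_2\leq\nu$. They form a nonempty, weakly compact set. Choose one that maximizes $\int c\,d\gamma$, where $c(x,y)=\frac12d_s(x,y)^2$, and set
\[
\Sigma=\supp\gamma,\qquad A'=\supp(\mu-\gamma_1),\qquad B'=\supp(\nu-\gamma_2).
\]
On $A\setminus A'$ we have $\mu=\gamma_1$, so $\vol_s(A\setminus A')\leq\alpha$. Similarly, $\vol_s(B\setminus B')\leq\beta$. In particular, $A'$ and $B'$ have positive volume, and $\ell>0$.

The measure $\gamma$ is optimal among the measures with the same marginals, and $c$ is continuous. Hence its support is cyclically monotone \cite[Theorem 2.3]{GM}; that is, for $(x_1,y_1),\ldots,(x_k,y_k)\in\Sigma$ and $y_{k+1}=y_1$,
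\begin{equation}\label{eq:monotone}
\sum_{i=1}^k\big(c(x_i,y_i)-c(x_i,y_{i+1})\big)\geq0.
\end{equation}
Furthermore, if $(x,y)\in\Sigma$, $x'\in A'$ and $y'\in B'$, then
\begin{equation}\label{eq:far}
d_s(x,y')\leq d_s(x,y)\qquad\text{and}\qquad d_s(x',y')\leq d_s(x,y).
\end{equation}
To see this, let $\bar\gamma$ be the normalized restriction of $\gamma$ to a small neighborhood of $(x,y)$. Let $\bar\mu$ and $\bar\nu$ be the normalized restrictions of $\mu-\gamma_1$ and $\nu-\gamma_2$ to small neighborhoods of $x'$ and $y'$, respectively. For small $\varepsilon>0$, both $\gamma-\varepsilon\bar\gamma+\varepsilon\bar\gamma_1\otimes\bar\nu$ and $\gamma-\varepsilon\bar\gamma+\varepsilon\bar\mu\otimes\bar\nu$ are competitors. If one of the inequalities in \eqref{eq:far} failed, then the corresponding competitor would have a larger cost. In particular, $d_s(x,y)\geq\ell$ on $\Sigma$.

\medskip
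\emph{Step 2: the image of the support.}
Let $W=\{x*y:(x,y)\in\Sigma\}\subseteq A*B$. By Lemma~\ref{lem:cross} and the case $k=2$ of \eqref{eq:monotone}, the operation $*$ is injective on the compact set $\Sigma$. Thus there are continuous maps $X:W\to A$ and $Y:W\to B$ such that $w\mapsto(X(w),Y(w))$ is its inverse. Let $\sigma$ be the image of $\gamma$ under $*$, which is a probability measure on $W$. We claim that
\begin{equation}\label{eq:disjoint}
\sigma(W\cap(A'*B'))=0.
\end{equation}

Indeed, let $(x,y)\in\Sigma$ and $x*y=x'*y'$, where $x'\in A'$ and $y'\in B'$. By \eqref{eq:far} and Lemma~\ref{lem:cross}, we have $(x,y)=(x',y')$, and consequently $d_s(x,y)=\ell$. So $x$ is a point of $A'$ on the boundary of the cap $B_s(y,\ell)\supseteq A'$, and it is not a density point of $A'$. By Lebesgue's density theorem, all such points $x$ lie in a set of volume zero. As $\gamma_1\leq\mu$, this proves \eqref{eq:disjoint}.

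\medskip
\emph{Step 3: the maps $X$ and $Y$ are locally Lipschitz.}
Fix $w_0=x_0*y_0$ with $(x_0,y_0)\in\Sigma$, and let $t=d_s(x_0,y_0)\geq\ell$. Choose a parallel orthonormal frame along the geodesic through $x_0,y_0,w_0$ whose first vector is tangent to the geodesic. We work in the normal coordinates that this frame defines about the three points.

The normal Jacobi field with values $\xi$ at $x_0$ and $\eta$ at $y_0$ is
\[
r\mapsto\frac{\sin(t-r)}{\sin t}\,\xi+\frac{\sin r}{\sin t}\,\eta.
\]
Evaluating it at $r=\tau(t)$, and differentiating directly in the tangential direction, we find that the differential of $*$ at $(x_0,y_0)$ is $(\xi,\eta)\mapsto-P\xi+Q\eta$, where
\begin{align*}
P&=\diag\left(\psi'(t),\frac{\sin\psi(t)}{\sin t},\ldots,\frac{\sin\psi(t)}{\sin t}\right),&\det P&=J_1(t),\\
Q&=\diag\left(\tau'(t),\frac{\sin\tau(t)}{\sin t},\ldots,\frac{\sin\tau(t)}{\sin t}\right),&\det Q&=J_2(t).
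\end{align*}
The function $c$ is smooth near $(x_0,y_0)$, and $\nabla_xc=-\exp_x^{-1}(y)$. Hence its mixed second derivative at $(x_0,y_0)$ is $(\xi,\eta)\mapsto-\langle G\xi,\eta\rangle$, where
\[
G=\diag\left(1,\frac t{\sin t},\ldots,\frac t{\sin t}\right).
\]
All three matrices are diagonal with positive diagonal entries. Therefore $\langle u,u'\rangle_*=\langle GP^{-1}u,Q^{-1}u'\rangle$ is an inner product, and
\begin{equation}\label{eq:inner}
\langle-P\xi,Q\eta\rangle_*=-\langle G\xi,\eta\rangle.
\end{equation}

Let $w,w'\in W$ tend to $w_0$, and put $\xi=X(w')-X(w)$ and $\eta=Y(w')-Y(w)$. By the continuity of $X$ and $Y$, we have
\[
w'-w=-P\xi+Q\eta+o(|\xi|+|\eta|).
\]
Moreover, \eqref{eq:monotone} with $k=2$ and \eqref{eq:inner} give $\langle-P\xi,Q\eta\rangle_*\geq-o(|\xi||\eta|)$. Hence
\[
\|-P\xi+Q\eta\|_*^2\geq(1-o(1))\left(\|P\xi\|_*^2+\|Q\eta\|_*^2\right).
\]
It follows that $|\xi|+|\eta|\leq C|w'-w|$ in a neighborhood of $w_0$, for some constant $C$.

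\medskip
\emph{Step 4: the Jacobian inequality.}
Extend $X$ and $Y$ locally to Lipschitz maps on open sets. By Rademacher's theorem, almost every $w_0\in W$ is a density point of $W$ at which both extensions are differentiable. At such a point the differentials $X',Y'$ do not depend on the extensions, and we write $\Jac X=|\det X'|$ and $\Jac Y=|\det Y'|$.

Fix such a point $w_0$. With the notation of Step 3, put $M=-PX'$ and $N=QY'$. Since $X(w)*Y(w)=w$ on $W$, the map $M+N$ is the identity. Given $u_1,\ldots,u_k\in\R^n$, by density we can choose points $w_0+\varepsilon u_i+o(\varepsilon)$ in $W$ as $\varepsilon\to0^+$. We apply \eqref{eq:monotone} to the corresponding pairs of $\Sigma$, and use the expansion
\begin{multline*}
c(x,y)=c(x,y_0)+c(x_0,y)-c(x_0,y_0)\\
-\langle G(x-x_0),y-y_0\rangle+o(|x-x_0||y-y_0|).
\end{multline*}
The first three terms cancel in the cyclic sum. Dividing by $\varepsilon^2$ and using \eqref{eq:inner}, we obtain \eqref{eq:cycle} in the limit. Now Lemma~\ref{lem:det}, the inequality $t\geq\ell$ and the monotonicity of $J_1$ and $J_2$ imply that
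\begin{equation}\label{eq:jac}
(J_1(\ell)\Jac X)^{1/n}+(J_2(\ell)\Jac Y)^{1/n}\leq1
\end{equation}
almost everywhere on $W$.

\medskip
\emph{Step 5: conclusion.}
For any compact set $E\subseteq W$, the area formula \cite{EG} gives
\[
\sigma(E)\leq\gamma_1(X(E))\leq\frac1\alpha\vol_s(X(E))\leq\frac1\alpha\int_E\Jac X,
\]
and likewise $\sigma(E)\leq\frac1\beta\int_E\Jac Y$. Thus $\sigma$ has a density $\rho$ with respect to $\vol_s$, and $\alpha\rho\leq\Jac X$ and $\beta\rho\leq\Jac Y$ almost everywhere on $W$. By \eqref{eq:jac},
\[
\rho\cdot\left((J_1(\ell)\alpha)^{1/n}+(J_2(\ell)\beta)^{1/n}\right)^n\leq1.
\]
We integrate this inequality over $W\setminus(A'*B')$, which has $\sigma$-measure $1$ by \eqref{eq:disjoint}. Since this set and $A'*B'$ are disjoint subsets of $A*B$, we obtain \eqref{eq:removal}.
\end{proof}

\subsection{Proof of the inequality and the case of equality}\label{subsec:proof}

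The following lemma determines the proportion in which the two sets have to be reduced.

\begin{lemma}\label{lem:path}
Let $a,b>0$ and $s_0=a+b<D$. There are positive $C^1$ functions $p,q$ on $(0,s_0]$, with positive derivatives, such that $p(s)+q(s)=s$, $p(s_0)=a$, $q(s_0)=b$, and the function
\[
\Phi(t,s)=\left(\big(J_1(t)\,(v\circ p)'(s)\big)^{1/n}+\big(J_2(t)\,(v\circ q)'(s)\big)^{1/n}\right)^n
\]
satisfies
\begin{equation}\label{eq:path}
\int_0^{s_0}\Phi(s,s)\,ds=v\big(b+\psi(a+b)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $0<s\leq s_0$ and $0\leq p\leq s$, put $q=s-p$ and
\[
f_1=\frac{\sin\psi(s)\sin p}{\sin s},\qquad f_2=\frac{\sin\tau(s)\sin q}{\sin s},\qquad
\kappa=\left(\frac{f_1}{\psi'(s)}+\frac{f_2}{\tau'(s)}\right)^{-1}.
\]
Consider the differential equation $p'=\kappa f_1/\psi'(s)$. Its right-hand side is continuous, and it is Lipschitz in $p$, locally uniformly in $s$. The functions $p=0$ and $p=s$ are solutions. By uniqueness, the solution with $p(s_0)=a$ stays strictly between them, and so it exists on $(0,s_0]$. Along this solution,
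\[
\psi'p'=\kappa f_1>0\qquad\text{and}\qquad\tau'q'=\kappa f_2>0.
\]
By \eqref{eq:J}, we have $J_1(s)(v\circ p)'(s)=\omega\kappa f_1^n$ and $J_2(s)(v\circ q)'(s)=\omega\kappa f_2^n$. Hence $\Phi(s,s)=\omega\kappa(f_1+f_2)^n$.

Let $r(s)=q(s)+\psi(s)$. Since $p'+q'=1$, we have $r'=\psi'p'+\tau'q'=\kappa(f_1+f_2)$. Moreover, the identity
\begin{equation}\label{eq:ptolemy}
\sin\psi\,\sin p+\sin(p+q+\psi)\sin q=\sin(p+q)\sin(q+\psi)
\end{equation}
shows that $f_1+f_2=\sin r$. Therefore $\Phi(s,s)=\omega\,r'\sin^{n-1}r=(v\circ r)'(s)$. As $r(s)\to0$ for $s\to0$, this proves \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Clearly, (i) implies (ii). Assume (ii). If $B=\{y\}$, then by \eqref{eq:singleton} the inequality \eqref{eq:BM} says that
\begin{equation}\label{eq:bathtub}
\int_AJ_1(d_s(x,y))\,dx\geq\int_{B_s(y,\vr(A))}J_1(d_s(x,y))\,dx.
\end{equation}
Let $0<s<t<D$. We apply \eqref{eq:bathtub} to the union of $B_s(y,s-\varepsilon)$ and the shell $\{x: t\leq d_s(x,y)\leq t+\varepsilon'\}$, where $\varepsilon'$ is chosen so that the union has volume $v(s)$. Letting $\varepsilon\to0$, we obtain $J_1(t)\geq J_1(s)$. The same argument with $A$ a singleton shows that $J_2$ is nondecreasing. Thus (ii) implies (iii).

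Assume (iii), and let $a=\vr(A)$ and $b=\vr(B)$. If $b=0$, then we choose any $y\in B$. Since $J_1$ is nondecreasing, \eqref{eq:bathtub} holds, and it implies \eqref{eq:BM}. The case $a=0$ is analogous. Hence we may assume that $a,b>0$.

Let $s_0,p,q,\Phi$ be as in Lemma~\ref{lem:path}. Fix $0<\varepsilon<s_0$ and a partition $s_0>s_1>\cdots>s_k=\varepsilon$, and put
\[
\alpha_i=v(p(s_{i-1}))-v(p(s_i)),\qquad\beta_i=v(q(s_{i-1}))-v(q(s_i)).
\]
Starting with $A^0=A$ and $B^0=B$, we apply Lemma~\ref{lem:removal} to $A^{i-1},B^{i-1},\alpha_i,\beta_i$, and denote the resulting sets by $A^i$ and $B^i$. By induction,
\begin{equation}\label{eq:remaining}
\vol_s(A^i)\geq v(p(s_i))>0\qquad\text{and}\qquad\vol_s(B^i)\geq v(q(s_i))>0,
\end{equation}
so the lemma is applicable at each step. By Lemma~\ref{lem:isodiam} and \eqref{eq:remaining},
\[
\ell_i:=\Delta(A^i,B^i)\geq p(s_i)+q(s_i)=s_i.
\]
Adding the inequalities \eqref{eq:removal}, we obtain
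\begin{equation}\label{eq:sum}
\vol_s(A*B)\geq\sum_{i=1}^k\left((J_1(\ell_i)\alpha_i)^{1/n}+(J_2(\ell_i)\beta_i)^{1/n}\right)^n.
\end{equation}
By (iii), we may replace $\ell_i$ by $s_i$ on the right. The functions $(v\circ p)'$, $(v\circ q)'$, $J_1$ and $J_2$ are continuous on $[\varepsilon,s_0]$, so the resulting sum tends to $\int_\varepsilon^{s_0}\Phi(s,s)\,ds$ as the mesh of the partition tends to zero. Letting $\varepsilon\to0$ and using \eqref{eq:path}, we arrive at \eqref{eq:BM}. Thus (iii) implies (i).

It remains to discuss equality. By Remark~\ref{rem:caps}, it holds for concentric caps. Conversely, assume that $J_1+J_2$ is strictly increasing, that $a,b>0$, and that equality holds in \eqref{eq:BM}. Let $\bar A$ and $\bar B$ be the essential parts of $A$ and $B$.

Suppose that $\Delta(\bar A,\bar B)>s_0$. Then there are a number $L\in(s_0,D)$ and compact sets $U\subseteq A$, $U'\subseteq B$ of positive volume such that $d_s(x,y)\geq L$ for all $x\in U$ and $y\in U'$. Choose $\bar s\in(0,s_0)$ with
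\[
v(a)-v(p(\bar s))<\vol_s(U),\qquad v(b)-v(q(\bar s))<\vol_s(U').
\]
If $s_i\geq\bar s$, then by \eqref{eq:remaining} the set $A^i$ meets $U$ and $B^i$ meets $U'$, and therefore $\ell_i\geq L$. Passing to the limit in \eqref{eq:sum}, we obtain
\[
\vol_s(A*B)\geq\int_0^{\bar s}\Phi(s,s)\,ds+\int_{\bar s}^{s_0}\Phi(L,s)\,ds.
\]
Since $\Phi(L,s)>\Phi(s,s)$ for $s\leq s_0$, this contradicts our assumption.

Thus, by Lemma~\ref{lem:isodiam}, we have $\bar A=B_s(o,a)$ and $\bar B=B_s(o,b)$ for some $o\in\Sp$. The cap $C=\bar A*\bar B$ has radius $b+\psi(a+b)$, and $(A*B)\setminus C$ has volume zero. Suppose that there is a point $x\in A\setminus\bar A$, and let $y$ be the point of $\bar B$ farthest from $x$. Then
\[
d_s(o,x*y)=b+\psi\big(d_s(o,x)+b\big)>b+\psi(a+b).
\]
Hence $x*y'\notin C$ for all $y'\in\bar B$ near $y$. By \eqref{eq:singleton}, these points $x*y'$ form a set of positive volume, a contradiction. So $A=\bar A$. Similarly, if $y\in B\setminus\bar B$ and $x$ is the point of $\bar A$ farthest from $y$, then $x'*y\notin C$ for all $x'\in\bar A$ near $x$, which is impossible for the same reason. Thus $B=\bar B$.
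\end{proof}

\subsection{The case of homotheties}\label{subsec:homothety}

\begin{lemma}\label{lem:g}
Let $g(t)=v(t)/\sin^nt$. On $(0,\pi)$, the function $g$ is strictly increasing, and $g(t)\cos t$ is strictly decreasing.
\end{lemma}

\begin{proof}
The sign of $g'(t)$ is that of
\[
\omega\sin^nt-nv(t)\cos t=n\int_0^t(\cos r-\cos t)\,v'(r)\,dr>0.
\]
This proves the first statement, which implies the second one on $[\frac\pi2,\pi)$. For $t<\frac\pi2$, the substitution $\sin r=z\sin t$ in the definition of $v$ gives
\[
g(t)\cos t=\omega\int_0^1\frac{z^{n-1}\,dz}{\sqrt{1+(1-z^2)\tan^2t}},
\]
which is strictly decreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homothety}]
Write $\tau=\tau_\lambda$, $\psi(t)=\tau(t)-t$ and $m(t)=\sin\tau(t)/\sin t$. Differentiating $v(\tau(t))=\lambda^nv(t)$, we obtain $\tau'm^{n-1}=\lambda^n$; that is, $J_2$ is the constant $\lambda^n$. Since $\tau>t$, Lemma~\ref{lem:g} gives $m^n=\lambda^ng(t)/g(\tau)<\lambda^n$. Consequently,
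\[
\tau'=\lambda^nm^{1-n}=m\,\frac{g(\tau)}{g(t)}\qquad\text{and}\qquad\tau'>\lambda>m.
\]
In particular, $\psi'>\lambda-1>0$. Thus $\psi$ is a stretching function on $[0,D_\lambda)$, and $A*B=[A,B]_\lambda$.

We show that the function
\[
J_1=\left(\lambda^n-m^{n-1}\right)\left(\frac{\sin\psi}{\sin\tau}\right)^{n-1}
\]
is strictly increasing. Both factors are positive. By Lemma~\ref{lem:g},
\[
m'=\frac{\tau'\cos\tau-m\cos t}{\sin t}=\frac{m\,\big(g(\tau)\cos\tau-g(t)\cos t\big)}{g(t)\sin t}<0,
\]
so the first factor is strictly increasing. The same holds for the second one, since
\[
\left(\frac{\sin\psi}{\sin\tau}\right)'=\frac{(\tau'-m\cos\psi)\sin t}{\sin^2\tau}>0.
\]
The assertion now follows from Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
For the homothety of ratio $\lambda$ we have $J_1(t)\to(\lambda-1)^n$ as $t\to0$. Hence, letting $\alpha\to\vol_s(A)$ and $\beta\to\vol_s(B)$ in Lemma~\ref{lem:removal}, we obtain the familiar form
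\[
\vol_s([A,B]_\lambda)^{1/n}\geq(\lambda-1)\vol_s(A)^{1/n}+\lambda\vol_s(B)^{1/n}
\]
for sets of positive volume. Inequality \eqref{eq:BMhom} replaces its right-hand side by the best possible function of the two volumes.
\end{remark}

Our argument needs $x*y$ to lie beyond $y$. For points between $x$ and $y$, Lemma~\ref{lem:cross} fails, and removing the farthest pairs need not decrease the combination. We could not decide the following question, in which concentric caps would again give equality.

\begin{problem}\label{prob:midpoint}
Let $A,B\subset\Sp$ be nonempty compact sets with $\Delta(A,B)<\pi$, and let $Z$ be the set of midpoints of the segments joining $A$ to $B$. Is it true that $\vr(Z)\geq\frac12(\vr(A)+\vr(B))$?
\end{problem}

\section{Applications of the inequality}\label{sec:appl}

\subsection{A spherical analogue of Minkowski's first inequality}

For $0<t<\pi$, put $e(t)=nv(t)/v'(t)$. For $x\in\Sp$, let $E_x$ be the vector field on $\Sp\setminus\{-x\}$ that vanishes at $x$, points away from $x$, and has length $e(t)$ at distance $t$ from $x$. It has constant divergence $n$, and its flow at time $\theta>0$ is the homothety $h_{x,\exp\theta}$. Its Euclidean counterpart is $E_x(y)=y-x$.

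\begin{theorem}\label{thm:minkowski}
Let $K\subset\Sp$ be a compact domain with $C^2$ boundary and outer unit normal $N_K$, and let $A$ be a nonempty compact set with $\Delta(A,K)<\pi$. Set $a=\vr(A)$ and $b=\vr(K)$. Then
\begin{equation}\label{eq:minkowski}
\int_{\bd(K)}\max_{x\in A}\,\langle E_x(y),N_K(y)\rangle\,d\mathcal{H}^{n-1}(y)\geq v'(b)\,e(a+b),
\end{equation}
with equality if $A$ and $K$ are concentric caps.
\end{theorem}

For convex bodies in $\R^n$, the left-hand side of \eqref{eq:minkowski} is $n$ times the sum of the volume of $K$ and the mixed volume $V(K,\ldots,K,-A)$. There \eqref{eq:minkowski} is Minkowski's first inequality.

\begin{proof}
Let $H(y)$ denote the integrand in \eqref{eq:minkowski}, and let $\delta$ be the signed distance from $\bd(K)$, negative in the interior of $K$. Let $\lambda=\exp\theta$, where $\theta>0$ is small. Then $\Delta(A,K)<D_\lambda$, and for some constant $C>\max|H|$ the homotheties $h_{x,\lambda}$ with $x\in A$ move the points of $K$ along curves of length at most $C\theta$. In particular, $\delta\leq C\theta$ on $[A,K]_\lambda$.

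Consider a point $w=h_{x,\lambda}(y)$ with $x\in A$, $y\in K$ and $|\delta(w)|\leq C\theta$, and let $\hat w$ be the nearest point of $\bd(K)$. The flow line from $y$ to $w$ stays within distance $2C\theta$ of $\hat w$. Along it, the derivative of $\delta$ is $\langle E_x,\nabla\delta\rangle\leq H(\hat w)+o(1)$, uniformly as $\theta\to0$. As $\delta(y)\leq0$, it follows that $\delta(w)\leq\theta H(\hat w)+o(\theta)$. Integrating in tubular coordinates, we obtain
\[
\vol_s([A,K]_\lambda)\leq v(b)+\theta\int_{\bd(K)}H\,d\mathcal{H}^{n-1}+o(\theta).
\]
On the other hand, $\tau_\lambda(t)=t+\theta e(t)+o(\theta)$, so Theorem~\ref{thm:homothety} gives
\[
\vol_s([A,K]_\lambda)\geq v(b)+\theta\,v'(b)\,e(a+b)+o(\theta).
\]
This proves \eqref{eq:minkowski}. The function $e$ is increasing, since $e(t)\cot t=\frac n\omega g(t)\cos t<1$ by Lemma~\ref{lem:g}, and $e'=n-(n-1)e\cot t$. Thus, for concentric caps, $H$ is the constant $e(a+b)$, and equality holds.
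\end{proof}

\subsection{A rearrangement inequality of Pr\'ekopa--Leindler type}

Fix $o\in\Sp$. For an upper semicontinuous function $f:\Sp\to[0,\infty)$, let $f^\star$ be its symmetric decreasing rearrangement about $o$. That is, for $t>0$ the set $\{f^\star\geq t\}$ is the closed cap centered at $o$ with the same volume as $\{f\geq t\}$, and it is empty if $\{f\geq t\}$ is empty.

\begin{corollary}
Let $\psi$ be a stretching function for which $J_1$ and $J_2$ are nondecreasing. Let $f_1,f_2,f:\Sp\to[0,\infty)$ be upper semicontinuous and not identically zero, with $\Delta(\supp f_1,\supp f_2)<D$. If
\[
f(x*y)\geq f_1(x)f_2(y)
\]
whenever the right-hand side is positive, then the same is true for $f_1^\star$, $f_2^\star$ and $f^\star$.
\end{corollary}

\begin{proof}
Let $t_1=f_1^\star(x)>0$ and $t_2=f_2^\star(y)>0$. The sets $A=\{f_1\geq t_1\}$ and $B=\{f_2\geq t_2\}$ are nonempty and compact, and $A*B\subseteq\{f\geq t_1t_2\}$. By Theorem~\ref{thm:general} and Remark~\ref{rem:caps}, the cap $\{f^\star\geq t_1t_2\}$ contains $B_s(o,\vr(A))*B_s(o,\vr(B))$, and therefore it contains $x*y$.
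\end{proof}

\subsection{An inequality for shadows}

Theorem~\ref{thm:general} also applies to an operation defined by the linear structure of $\R^{n+1}$. Let $R>1$, and place an obstacle $RB$ on the sphere $R\,\Sp$. Illuminate it by a light source at infinity that occupies a set $A\subset\Sp$ of directions. The \emph{shadow} of the obstacle, including its penumbra, consists of the points where the rays $\{Ry-tx: t\geq0\}$, with $x\in A$ and $y\in B$, first meet $\Sp$.

\begin{corollary}
Let $A,B\subset\Sp$ be compact sets with volume radii $a,b>0$, and assume that $\Delta(A,B)<\arcsin\frac1R$, so that all these rays meet $\Sp$. Then the volume radius of the shadow is at least
\[
\arcsin\big(R\sin(a+b)\big)-a,
\]
with equality if and only if $A$ and $B$ are concentric caps.
\end{corollary}

\begin{proof}
The component of $Ry-tx$ orthogonal to $x$ does not depend on $t$. Hence the shadow is $A*B$ for the function $\tau(t)=\arcsin(R\sin t)$. For this function, $\sin\tau/\sin t=R$, and
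\[
\tau'=\sqrt{1+\frac{R^2-1}{\cos^2\tau}}>1,\qquad
\frac{\sin\psi}{\sin t}=R\cos t-\cos\tau=\frac{R^2-1}{R\cos t+\cos\tau}.
\]
Both expressions are strictly increasing in $t$. Thus $J_1$ and $J_2$ are strictly increasing, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{A hyperbolic version of the inequality}\label{sec:hyperbolic}

In the hyperbolic space $\HH^n$ of curvature $-1$, we define $v$, $\vr$, $\Delta$, stretching functions, $A*B$, $J_1$ and $J_2$ as before, with $\sinh$ in place of $\sin$. We omit the condition $\tau<\pi$ and allow $D=\infty$.

\begin{theorem}\label{thm:hyperbolic}
Theorem~\ref{thm:general}, including the case of equality, holds in $\HH^n$ with balls in place of caps.
\end{theorem}

\begin{proof}
We first verify Lemma~\ref{lem:isodiam} in $\HH^n$. By \cite[Theorem 1]{Bezdek}, for any $\ell>0$, among the compact sets $A\subset\HH^n$ of given positive volume, a ball maximizes the volume of the intersection of the balls of radius $\ell$ centered at the points of $A$. For $\ell=\Delta(A,B)$ this intersection contains $B$, and we obtain $\vr(B)\leq\ell-\vr(A)$. If $A$ has volume zero, then this inequality is obvious. The case of equality follows as before, since Theorem~\ref{thm:isop}(b) is valid in $\HH^n$; see \cite{BDS}.

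The rest of the proof uses only the triangle inequality, the uniqueness of segments, the formula for Jacobi fields and the identity \eqref{eq:ptolemy}. All of these hold in $\HH^n$ with $\sinh$ in place of $\sin$.
\end{proof}

In contrast with Remark~\ref{rem:optimal}, some linear stretchings satisfy the inequality in $\HH^n$. Indeed, $\sinh(kt)/\sinh t$ is strictly increasing in $t$ for $k>1$, and strictly decreasing for $0<k<1$. Hence, for $\psi(t)=kt$, the inequality
\[
\vr(A*B)\geq k\vr(A)+(1+k)\vr(B)
\]
holds for all nonempty compact sets $A,B\subset\HH^n$ if and only if $k\geq1$. In this case, the only extremal pairs of positive volume are the concentric balls.

\begin{thebibliography}{99}

\bibitem{Assouline} R. Assouline, \emph{Magnetic Brunn--Minkowski inequalities}, arXiv:2606.08626.

\bibitem{AK} R. Assouline and B. Klartag, \emph{Horocyclic Brunn--Minkowski inequality}, Adv. Math. 436 (2024), 109381.

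\bibitem{BHLL} B. Basit, S. Hoehner, Z. L\'angi and J. Ledford, \emph{Steiner symmetrization on the sphere}, arXiv:2406.10614.

\bibitem{BS} F. Besau and F. E. Schuster, \emph{Binary operations in spherical convex geometry}, Indiana Univ. Math. J. 65 (2016), 1263--1288.

\bibitem{Bezdek} K. Bezdek, \emph{From $r$-dual sets to uniform contractions}, Aequationes Math. 92 (2018), 123--134.

\bibitem{BDF} V. B\"ogelein, F. Duzaar and N. Fusco, \emph{A quantitative isoperimetric inequality on the sphere}, Adv. Calc. Var. 10 (2017), 223--265.

\bibitem{BDS} V. B\"ogelein, F. Duzaar and C. Scheven, \emph{A sharp quantitative isoperimetric inequality in hyperbolic $n$-space}, Calc. Var. Partial Differential Equations 54 (2015), 3967--4017.

\bibitem{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Geometric Inequalities}, Springer, Berlin, 1988.

\bibitem{CM} L. A. Caffarelli and R. J. McCann, \emph{Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems}, Ann. of Math. 171 (2010), 673--730.

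\bibitem{CE} D. Cordero-Erausquin, \emph{In\'egalit\'e de Pr\'ekopa--Leindler sur la sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 789--792.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{Figalli} A. Figalli, \emph{The optimal partial transport problem}, Arch. Ration. Mech. Anal. 195 (2010), 533--560.

\bibitem{GM} W. Gangbo and R. J. McCann, \emph{The geometry of optimal transportation}, Acta Math. 177 (1996), 113--161.

\bibitem{GHS} F. Gao, D. Hug and R. Schneider, \emph{Intrinsic volumes and polar sets in spherical space}, Math. Notae 41 (2003), 159--176.

\bibitem{Gardner} R. J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. 39 (2002), 355--405.

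\bibitem{Gruber} P. M. Gruber, \emph{Convex and Discrete Geometry}, Springer, Berlin, 2007.

\bibitem{HTW} Y. Huang, S. Tang and S. Wang, \emph{From Cauchy to Gaussian: sharp lower deviations and Ehrhard-type inequality}, arXiv:2610.14880.

\bibitem{LX} H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn--Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem{McCann} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{MPW} R. J. McCann, B. Pass and M. Warren, \emph{Rectifiability of optimal transportation plans}, Canad. J. Math. 64 (2012), 924--934.

\bibitem{Minty} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962), 341--346.

\bibitem{Schmidt} E. Schmidt, \emph{Die Brunn-Minkowskische Ungleichung und ihr Spiegelbild sowie die isoperimetrische Eigenschaft der Kugel in der euklidischen und nichteuklidischen Geometrie I, II}, Math. Nachr. 1 (1948), 81--157, and 2 (1949), 171--244.

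\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\end{thebibliography}

\end{document}
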